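\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

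\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title[Non-abelian cameral data]{Non-abelian cameral data for symmetric spaces and Vinberg pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the regular centralizer of an arbitrary symmetric pair in terms of the little Weyl group cover. This extends a theorem of Donagi and Gaitsgory from tori to the non-abelian groups that occur for real forms which are not quasi-split. We give cameral data for the generic Hitchin fibers of every real form of a semisimple group, and for the regular part of these fibers for Vinberg pairs whose generic element is semisimple.
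\end{abstract}

\maketitle

Let $G$ be a connected semisimple group over $\cc$ with Lie algebra $\fg$. The Hitchin fibration of $G$ is governed by the centralizer of the Kostant section. Donagi and Gaitsgory \cite{DG} identified the sections of this group scheme with the Weyl-equivariant maps from the cameral cover to a maximal torus that land in $\ker\al$ along the wall of each root $\al$. They deduced a description of regular Higgs bundles by torus bundles on cameral curves.

Now let $\theta$ be an automorphism of $G$ of finite order $m\ge2$, with eigenspaces $\fg_i$. Put $\fk=\fg_0$ and $V=\fg_1$, and let $K$ be a subgroup of finite index in $G^\theta$. For a Cartan subspace $\fa\subset V$, set
\[
M=Z_K(\fa),\qquad N=N_K(\fa),\qquad W=N/M,\qquad \fc=\fa/W.
\]
The \emph{Vinberg pair} $(K,V)$ has its own Higgs bundles and Hitchin map \cite{GP}. For $m=2$ these are the Higgs bundles of a real form of $G$.

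When the real form is quasi-split, $M$ is commutative, and cameral descriptions are studied in \cite{GPPN,Les,HM}. Otherwise $M$ is not commutative. Hitchin and Schaposnik \cite{HS} discovered that the generic fibers for $\SU^*(2n)$, $\SO^*(4n)$ and $\Sp(n,n)$ are then moduli spaces of rank two bundles, and Baraglia and Schaposnik \cite{BS} treated $\SO(p,q)$. For a general real form, regular Higgs bundles are known to form a gerbe \cite{GPPN,HM}, and Fr\"uh \cite{Fruh} recently gave cameral data for an abelianization of it. To our knowledge, a cameral description of the non-abelian band itself, and of the fibers for a general real form, has remained open. We know of no general description for $m>2$. This paper solves the problem for $m=2$, and for $m>2$ under the hypotheses of Theorem \ref{Thm: vinberg}.

\subsection{Regular centralizers}
Let $m=2$, and let $\Sigma$ be the system of restricted roots. For $\be\in\Sigma$ consider the affine quadric
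\[
S_\be=\{X\in\fg_\be:[X,\theta X]=\be^\vee\},
\]
and put $S_\be=\emptyset$ if $\be\notin\Sigma$. A choice of $X_\al\in S_\al$ for each simple root generates a semisimple subalgebra $\hat\fg$ with Cartan subalgebra $\fa$, whose roots are the indivisible roots in $\Sigma$. It provides a Kostant section $\kappa:\fc\to V$ and an action of $W$ on $M$ (Section \ref{Sec: centralizers}). Let $J\to\fc$ be the centralizer of $\kappa$ in $K$. For indivisible $\al$, let $R_\al\subset M$ be the centralizer of the line $\hat\fg_\al$.

\begin{Thm}\label{Thm: centralizer}
Let $m=2$. The group scheme $J$ is smooth over $\fc$. For every smooth morphism $S\to\fc$, there is an isomorphism, natural in $S$,
\[
J(S)\cong\{\,W\text{-equivariant }g:\wt S\to M\ :\ g(\wt S_\al)\subset R_\al\text{ for all indivisible }\al\,\}.
\]
Here $\wt S=S\times_\fc\fa$, and $\wt S_\al$ is the divisor $\al=0$. If $\Sigma$ is reduced, then $J$ is an open subgroup scheme of $(\Res_{\fa/\fc}M)^W$.
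\end{Thm}

Since $J$ is smooth, this determines it by Yoneda's lemma. The proof uses the idea of Leslie \cite{Les}. One lifts the Kostant section, over the small cover $\fa\to\fc$, to a distinguished component of the Grothendieck--Springer space, and then projects centralizers to the Levi quotient. We apply this with a minimal $\theta$-split parabolic subgroup in place of a Borel subgroup. The divisibility conditions that appear along the walls are a group version of those in the restriction theorem of Khoroshkin, Nazarov and Vinberg \cite{KNV}.

\begin{Rem}
For $\SU(2,1)$ one has $M=\Gm$ and $R_\al=\mu_3$, so the wall condition is not an open condition. This agrees with the observation of Hameister and Morrissey \cite{HM} that the descriptions in \cite{GPPN,Les} need to be amended. Their remedy, in the quasi-split case, is to use further components of the cameral cover of $G$.
\end{Rem}

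\subsection{Applications to the Hitchin fibration}
Let $C$ be a smooth projective curve and $\cL$ a line bundle on it. Let $b$ be a point of the Hitchin base that is transversal to the discriminant, with Hitchin fiber $\cM_b$, cameral curve $\wt C$ and branch locus $D\subset C$. For each $p\in D$ choose $\wt p\in\wt C$ above it. Let $\cC$ be the orbicurve obtained from $C$ by giving $p$ twice its ramification index. A \emph{cameral bundle} is a principal $N$-bundle $Q$ on $\cC$ with an isomorphism $Q/M\cong\wt C$ over $C\setminus D$. The point $\wt p$ singles out an $M$-torsor $Q_p$ in the fiber of $Q$ at $p$. Section \ref{Sec: cameral} gives the details.

For $m=2$ the isotropy groups of $\cC$ are $\mu_4$. For $X\in S_\be$, put
\[
n(X)=\exp\bigl(\tfrac{\pi\sqrt{-1}}2(X+\theta X)\bigr)\in N.
\]

\begin{Thm}\label{Thm: real}
Let $m=2$ and let $b$ be transversal. For $p\in D$, let $\al_p$ be the positive indivisible root that vanishes at $\wt p$. The groupoid $\cM_b(\cc)$ is equivalent to the groupoid of cameral bundles $Q$ equipped with points
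\[
X_p\in Q_p\times^M(S_{\al_p}\sqcup S_{2\al_p}),\qquad p\in D,
\]
such that $\sqrt{-1}\in\mu_4$ acts on the fiber at $p$ by $n(X_p)$. Fixing the $M$-orbit of each $X_p$ defines a locally closed substack of $\cM_b$, on which the equivalence is an isomorphism of stacks. The Higgs field is everywhere regular exactly when every $X_p$ lies in $S_{\al_p}$.
\end{Thm}

\begin{Cor}\label{Cor: reduced}
If $\Sigma$ is reduced, then every Higgs bundle in $\cM_b$ is regular, and $Q$ determines the $X_p$ up to finitely many choices. The Higgs bundle is semistable if and only if $Q$ is.
\end{Cor}

The corollary covers the groups of \cite{HS,BS}, and also $E_{6(-26)}$, $E_{7(-5)}$, $E_{7(-25)}$ and $E_{8(-24)}$. When $\Sigma$ is not reduced, the points $X_p$ have moduli. For example, the regular part of a generic fiber for $F_{4(-20)}$ classifies $\Spin_7$-bundles on $C$ with a unit spinor at each branch point.

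For gradings of higher order, the points $X_p$ are replaced by level structures.

\begin{Thm}\label{Thm: vinberg}
Let $m$ be arbitrary. Assume that the generic element of $V$ is semisimple and that $\cc[V]^K=\cc[V]^{K^\circ}$. For transversal $b$, the stack of regular Higgs bundles in $\cM_b$ is a finite disjoint union, indexed by local types $(\tau_p)_{p\in D}$. Each piece is the stack of cameral bundles with a level structure at every $p$ for the group
\[
\Gamma_{\tau_p}=\Bigl\{r\exp\Bigl(\sum_{j\ge1}u^j\xi_j\Bigr):r\in R,\ \xi_j\in\fm_j\Bigr\}.
\]
The subgroup $R\subset M$ and the subspaces $\fm_j\subset\fm$ are given by the $\fsl_2$-triple of $\tau_p$, as in \eqref{eqn: mj}. If $M$ is finite, then every Higgs bundle in $\cM_b$ is regular.
\end{Thm}

\begin{Rem}
For $m>2$ we do not treat gradings whose generic element is not semisimple, nor irregular Higgs fields when $\dim M>0$. Our local models are cyclic elements in the sense of \cite{EKV}, and $\fm_j$ is a filtration of the kind introduced in \cite{Bry}. The relation between orbifold bundles and parahoric torsors, which lies behind Section \ref{Sec: cameral}, is that of \cite{BaSe}.
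\end{Rem}

Section \ref{Sec: prelim} collects facts on slices and $\fsl_2$-triples. Theorem \ref{Thm: centralizer} is proved in Section \ref{Sec: centralizers}. Section \ref{Sec: local} classifies Higgs fields near a branch point and computes their automorphisms. Section \ref{Sec: cameral} deduces Theorems \ref{Thm: real} and \ref{Thm: vinberg}, and Section \ref{Sec: stability} treats semistability and two examples.

\subsection{Notation}
We write $kx$ for $\Ad(k)x$, and $V^x$ for the centralizer of $x$ in $V$. A \emph{wall} is a reflecting hyperplane of $W$. An element of $V$ is \emph{regular} if its stabilizer in $K$ has the least possible dimension. From Section \ref{Sec: local} on we work holomorphically, and stacks are stacks over complex spaces. Individual bundles on $C$ and $\cC$ are algebraic by GAGA.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{Sec: prelim}

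\subsection{Slices}
We use the following results of Vinberg \cite{Vin}, which also hold for reductive $G$.
\begin{enumerate}
\item Cartan subspaces are conjugate under $K^\circ$. An element of $V$ is semisimple if and only if its orbit is closed, if and only if it is conjugate into $\fa$.
\item Restriction identifies $\cc[V]^K$ with $\cc[\fa]^W$. If $K$ is connected, $W$ is generated by complex reflections.
\item The zero fiber of the quotient map $\chi:V\to\fc$ is the set of nilpotent elements, and it has finitely many orbits.
\end{enumerate}
In (2), the disconnected case follows from the connected case and (1).

Throughout we assume that $\cc[V]^K=\cc[V]^{K^\circ}$, so that $W$ is a reflection group, and that
\begin{equation}\label{eqn: S}
V\cap\fz_\fg(\fa)=\fa.
\end{equation}
For $a\in\fa$ we have $V=[\fk,a]\oplus V^a$. Hence \eqref{eqn: S} says that $K\fa$ is dense in $V$, and it implies that the generic stabilizer is $M$. Both assumptions hold when $m=2$ \cite{KR}.

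Let $K_a$ and $W_a$ be the stabilizers of $a$, and let $\chi_a:V^a\to\fa/W_a$ be the quotient by $K_a$. Luna's slice theorem \cite{Luna} gives
\begin{equation}\label{eqn: Luna}
\chi^{-1}(\Omega)\cong K\times^{K_a}\chi_a^{-1}(\Omega)
\end{equation}
for a small analytic neighborhood $\Omega$ of the image of $a$ in $\fa/W_a$, which we identify with its image in $\fc$.

For a wall $\fa_\al$, put $\fl_\al=\fz_\fg(\fa_\al)$, $K_\al=Z_K(\fa_\al)$ and $\fk_\al=\Lie K_\al$. Let $W_\al$ be the cyclic group fixing $\fa_\al$, let $d$ be its order, and let $\ell_\al\subset\fa$ be its nontrivial eigenline.

\begin{Lem}\label{Lem: slices}
If $a$ lies on no wall, then $K_a=M$ and $V^a=\fa$. If $a$ lies on the single wall $\fa_\al$, then $K_a=K_\al$ and
\[
V^a=V\cap\fl_\al=\fa_\al\oplus V_\al,
\]
where $V_\al\supset\ell_\al$ is a $K_\al$-module with $\cc[V_\al]^{K_\al}=\cc[F]$ and $\deg F=d$. Each fiber $F^{-1}(t)$ with $t\neq0$ is a single orbit. It meets $\ell_\al$, in points with stabilizer $M$.
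\end{Lem}

\begin{proof}
The $K_a$-fixed subspace of $V^a$ has the dimension of the space of linear invariants, which is $\dim\fa^{W_a}$. Its elements have closed orbits, so they lie in $\fa^{W_a}$. Thus it equals $\fa^{W_a}$, and $K_a=Z_K(\fa^{W_a})$. Condition \eqref{eqn: S} is inherited by $\fz_\fg(a)$. Therefore $V^a=\overline{K_a\fa}$, and this space commutes with $\fa^{W_a}$. By Steinberg's theorem, $W_a$ is trivial in the first case and equals $W_\al$ in the second. This proves everything except the last two sentences.

Since $K_\al\ell_\al$ is dense in $V_\al$, the orbit of $0\neq y\in\ell_\al$ is closed of codimension one. It is therefore a whole fiber of $F$. The stabilizer of $y$ centralizes $\fa_\al+\ell_\al=\fa$.
\end{proof}

In particular, the preimage in $V$ of the complement of the discriminant is $K\times^N\fa^{reg}$, where $\fa^{reg}$ is the complement of the walls.

\subsection{Normal triples}
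An $\fsl_2$-triple $(e,h,f)$ is \emph{normal} if $e\in\fg_1$, $h\in\fk$ and $f\in\fg_{-1}$. We write $\fg(i)$ for the $i$-eigenspace of $\ad h$. We recall the graded form of Jacobson--Morozov theory. Every nonzero nilpotent $e\in V$ lies in a normal triple, unique up to conjugation by $K_e$. One has $V=[\fk,e]\oplus V^f$, and the action map $K\times(e+V^f)\to V$ is smooth. Finally $K_e=R\ltimes U$, where $R$ centralizes the triple and $U$ is unipotent with positive $h$-weights. We also apply these facts to $K_\al$ and $\fl_\al$.

\begin{Lem}\label{Lem: Cayley}
Let $m=2$. The formulas
\[
t=e+f,\qquad X=\tfrac12(h-e+f),\qquad h=X+\theta X
\]
give a bijection between normal triples and $\fsl_2$-triples of the form $(X,t,\theta X)$ with $t\in V$. The part of $V^f$ of even $h$-weight has dimension $\dim V^t$.
\end{Lem}

\begin{proof}
The first claim is a computation in $\fsl_2$. For the second, write $\fg$ as a sum of $\theta$-stable irreducible $\fsl_2$-modules. The kernel of $\ad t$ is a line in each summand of odd dimension, and is zero in the others. A generator of this line has a nonzero lowest weight component, and its weights are congruent modulo $4$. So it has the same $\theta$-eigenvalue as the lowest weight vector.
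\end{proof}

\section{Regular centralizers}\label{Sec: centralizers}

In this section $m=2$. Let $A$ be the torus with Lie algebra $\fa$, let $L=Z_G(A)$, and let $P\supset L$ be the parabolic subgroup of the positive restricted roots.

\subsection{The Kostant section}
We recall the construction of \cite[Section II.3]{KR}. For $X\in\fg_\be$, the bracket $[X,\theta X]$ lies in $\fa$. It is a multiple of $\be^\vee$, and the coefficient is a nondegenerate quadratic form in $X$. So $S_\be$ is a smooth nonempty quadric.

Choose $X_\al\in S_\al$ for each simple root. The difference of two simple roots is not a root, so the elements $X_\al,\al^\vee,\theta X_\al$ satisfy the Chevalley relations. The Serre relations follow because $\fg$ is finite-dimensional. Hence these elements generate a $\theta$-stable semisimple subalgebra $\hat\fg$, with Cartan subalgebra $\fa$ and with the indivisible roots as its roots. Let $\hat G\subset G$ be the corresponding connected subgroup, and put $\hat K=(\hat G^\theta)^\circ\subset K$.

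Since $A$ is central in $L$, the group $W=N_{\hat G}(A)/A$ acts on $L$. The action preserves $M$, because each element of $W$ has a representative in $\hat K$. It permutes the groups $R_\al$.

A suitable linear combination $X$ of the $X_\al$ gives a principal triple $(X,t,\theta X)$ of $\hat\fg$, where $t\in\fa^{reg}$ has even eigenvalues on $\fg$. Let $(e,h,f)$ be the corresponding normal triple. Lemma \ref{Lem: Cayley}, applied to $\fg$ and to $\hat\fg$, shows that $V^f$ and $V^f\cap\hat\fg$ both have dimension $\dim\fa$. Hence $V^f=\hat\fg^f$. By Kostant's theorem \cite{Kos}, $\chi$ maps $e+V^f$ isomorphically onto $\fc$, and we let $\kappa$ be the inverse.

The scheme $J$ is the preimage of $\kappa(\fc)$ under the smooth map $K\times\kappa(\fc)\to V$. So $J$ is smooth over $\fc$.

\subsection{Lifting to the Grothendieck--Springer space}
Put $X_\circ=\sum X_\al$, the sum being over the simple roots. Let $\hat U$ and $\hat U^-$ be the positive and negative maximal unipotent subgroups of $\hat G$. By \cite[Theorem 1.2]{Kos}, the action map identifies the product of $\hat U^-$ and a Kostant slice through $X_\circ$ with $X_\circ+\fa+\Lie\hat U^-$. As principal triples are conjugate, there is a morphism $\gamma:\fa\to\hat G$ such that
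\[
\gamma(a)(a+X_\circ)=\kappa(a).
\]
Thus $a\mapsto(\kappa(a),\gamma(a)P)$ lifts the Kostant section to the Grothendieck--Springer space $G\times^P\Lie P$.

\begin{Prop}\label{Prop: rho}
For $(j,a)\in J\times_\fc\fa$, the element $\gamma(a)^{-1}j\gamma(a)$ lies in $P$, and its image $\rho(j,a)$ in $L$ lies in $M$. The map $\rho$ is $W$-equivariant. For $a\in\fa^{reg}$ it gives an isomorphism of the fiber of $J$ with $M$, and
\begin{equation}\label{eqn: rho}
\rho(j,a)=x^{-1}jx\quad\text{for every }x\in\hat G\text{ with }xa=\kappa(a).
\end{equation}
\end{Prop}

\begin{proof}
Let $a\in\fa^{reg}$. Then $a+X_\circ=na$ for some $n\in\hat U$. So $\gamma(a)^{-1}j\gamma(a)\in nLn^{-1}\subset P$, and \eqref{eqn: rho} holds for $x=\gamma(a)n$. Any other $x$ differs from this one by an element of $A$, which is central in $L$. This proves \eqref{eqn: rho}, and equivariance follows from it.

The element $\kappa(a)\in\hat\fg\cap V$ is semisimple and has the same invariants as $a$. We may therefore take $x\in\hat K$, which shows that $\rho(\,\cdot\,,a)$ is an isomorphism onto $M$. Finally, $J\times_\fc\fa$ is smooth over $\fa$, so the closed conditions just verified over $\fa^{reg}$ hold everywhere.
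\end{proof}

\subsection{The conditions along the walls}

\begin{proof}[Proof of Theorem \ref{Thm: centralizer}]
The map $\rho$ sends $J(S)$ injectively to the group of $W$-equivariant maps $g:\wt S\to M$. Conversely, by Galois descent such a map $g$ defines a section $j$ of $J$ away from the discriminant. We must decide when $j$ extends over $S$.

The variety $\wt S$ is smooth, $S=\wt S/W$, and $G$ is affine. So $j$ extends if and only if its pullback is regular at the generic points of every $\wt S_\al$. By equivariance we may assume that $\al$ is simple. We work away from the other walls, and write $X=X_\al$ and $s=\al(a)$.

Let $\hat U'\subset\hat U$ be generated by the positive root groups other than that of $\al$. The operator $\ad(a+X)$ is invertible on $\Lie\hat U'$. Hence $a+X_\circ=n(a)(a+X)$ for a regular function $n$ with values in $\hat U'$. Moreover $a+X=\exp(-X/s)a$. By \eqref{eqn: rho}, $j$ is the conjugate by $\gamma(a)n(a)$ of
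\[
\exp(-X/s)\,g\,\exp(X/s)=g\exp\Bigl(\frac{X-X'}{s}-\frac{[X',X]}{2s^2}\Bigr),\qquad X'=g^{-1}X\in\fg_\al.
\]
We used that $3\al$ is not a root. The two terms in the exponent lie in $\fg_\al$ and $\fg_{2\al}$. Therefore $j$ is regular along $\wt S_\al$ if and only if
\[
s\mid X-X'\qquad\text{and}\qquad s^2\mid[X',X].
\]
The first condition says that $g(\wt S_\al)\subset R_\al$. We claim that it implies the second.

Let $w$ be the reflection in $\al$. At a point of $\wt S_\al$, choose a tangent vector $\partial$ with $w\partial=-\partial$ and $\partial s=1$, and put $\xi=g^{-1}\partial g\in\fm$. Equivariance of $g$ gives $w\xi=-\xi$. Under the triple $(X,\al^\vee,\theta X)$, the algebra $\fl_\al$ is a sum of irreducible modules of dimensions $1$, $3$ and $5$. The reflection acts on their zero weight spaces by $1$, $-1$ and $1$ respectively. So $\xi$ lies in the sum of the three-dimensional modules, and $[X,[X,\xi]]=0$. It follows that
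\[
\partial[X',X]=-[[\xi,X],X]=0.
\]
Since $[X',X]$ also vanishes on $\wt S_\al$, it is divisible by $s^2$. This proves the claim and the description of $J(S)$.

Suppose now that $\Sigma$ is reduced. Then there are no five-dimensional summands, so $R_\al$ is open in $M^w$. The scheme $(\Res_{\fa/\fc}M)^W$ is smooth over $\fc$ \cite[Proposition 3.4]{Edi}. An equivariant map sends $\wt S_\al$ into $M^w$, and $\wt S_\al\to S$ is finite, so the wall conditions define an open subgroup scheme. This subgroup and $J$ are smooth over $\fc$ and have the same points on smooth $\fc$-schemes. Hence they are isomorphic.
\end{proof}

\section{Local models at a branch point}\label{Sec: local}

We return to arbitrary $m$ and fix a wall $\fa_\al$, with $d$, $V_\al$ and $F$ as in Lemma \ref{Lem: slices}. We study germs $\phi(z)\in V_\al$ with $F(\phi(z))=z$. For such a germ, $e=\phi(0)$ is nilpotent and $dF_e\ne0$. Choose a normal triple $(e,h,f)$ in $\fl_\al$, and let $\lam:\Gm\to K_\al$ be the cocharacter with derivative $h$.

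The stabilizer of $e$ in $K_\al$ has dimension $\dim M-1+\dim V_\al^f$. We call $e$ \emph{regular} if $\dim V_\al^f=1$. For $a$ lying on $\fa_\al$ and on no other wall, this is equivalent to the regularity of $a+e$ in $V$.

\subsection{Local types}

\begin{Lem}\label{Lem: types}
\begin{enumerate}
\item Let $e$ be a regular nilpotent element with $dF_e\ne0$, and let $v$ span $V_\al^f$. Then $v$ has weight $2-2d$, and after conjugation by $K_\al$ we have $0\neq e+v\in\ell_\al$.
\item Let $m=2$, with $\al$ positive and indivisible. Lemma \ref{Lem: Cayley} gives a bijection between the $M$-orbits in $S_\al\sqcup S_{2\al}$ and the nonzero nilpotent $K_\al$-orbits in $V_\al$. For $X\in S_\be$ we have
\[
e+f=\be^\vee,\qquad V_\al^f=\cc f\oplus V_\al(-1),
\]
and $e$ is regular if and only if $\be=\al$.
\item If $M$ is finite, then every nilpotent $e$ with $dF_e\ne0$ is regular.
\end{enumerate}
\end{Lem}

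\begin{proof}
(1) The form $dF_e$ vanishes on $[\fk_\al,e]$, so $dF_e(v)\ne0$. The operator $u^{-2}\lam(u)$ fixes $e$ and multiplies $F$ by $u^{-2d}$. It therefore multiplies $v$ by $u^{-2d}$, and $F(e+tv)$ is a nonzero multiple of $t$. Now apply Lemma \ref{Lem: slices}.

(2) Let $e\ne0$ be nilpotent. The element $e+f\in V_\al$ is semisimple and nonzero, so we may conjugate it into $\ell_\al$. It has the eigenvalue $2$ on $\fl_\al$. So it equals $\be^\vee$ for a root $\be$ proportional to $\al$, and we may take $\be$ positive. Then $X\in S_\be$.

Suppose two such elements $e$ are conjugate under $K_\al$. Then so are their triples. The two roots $\be$ agree, because they are determined by the eigenvalues of $h$. The conjugating element thus fixes $\be^\vee$ and lies in $M$. This gives the bijection.

By \eqref{eqn: S} and Lemma \ref{Lem: Cayley}, the even part of $V_\al^f$ is $\cc f$. The weights of $h$ on $\fl_\al$ are those of $\be^\vee$. They lie in $\{0,\pm2,\pm4\}$ if $\be=\al$. If $\be=2\al$, they lie in $\{0,\pm1,\pm2\}$, and $-1$ occurs. In that case $V_\al(-1)\neq0$, since $\ad e$ maps $\fk_\al(-1)$ injectively to $V_\al(1)$, which is dual to $V_\al(-1)$.

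(3) On the open set $dF\neq0$, the action gives a map $\fk_\al\otimes\mathcal O\to\ker dF$ of vector bundles of equal rank. Its degeneracy locus is a divisor contained in $F^{-1}(0)$. Each component of $F^{-1}(0)$ contains an open orbit, along which the map is surjective. So the degeneracy locus is empty.
\end{proof}

\begin{Def}
A \emph{local type} is a $K_\al$-orbit of nilpotent elements as in Lemma \ref{Lem: types}(1) or (2). For each local type $\tau$ we fix $(e,h,f,v)$ as in the lemma, with $v=f$ in case (2). We put $y=e+v\in\ell_\al$ and scale $F$ so that $F(y)=1$.
\end{Def}

We have $F(e+zv)=z$. The centralizer $R$ of the triple in $K_\al$ fixes $v$: this is clear in case (2), and in case (1) it preserves both $\cc v$ and $F$. Hence $R\subset M$. With $z=u^{2d}$, the basic identity is
\begin{equation}\label{eqn: basic}
\lam(u)(e+zv)=u^2y.
\end{equation}
In particular $\lam(\zeta)y=\zeta^2y$ for $\zeta\in\mu_{2d}$, so $\lam(\mu_{2d})\subset N$.

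For the rest of this section, all germs may depend holomorphically on a parameter in an arbitrary complex space.

\begin{Prop}\label{Prop: normal form}
Let $\phi(z)$ be a germ in $V_\al$ with $F(\phi)=z$, such that $\phi(0)$ lies in the orbit $\tau$. Then there is a germ $k(z)$ in $K_\al$ with $k\phi=e+zv$.
\end{Prop}

\begin{proof}
We may assume that $\phi(0)=e$. Since $K_\al\times(e+V_\al^f)\to V_\al$ is smooth, we may also assume that $\phi\in e+zV_\al^f$. If $e$ is regular, the equation $F(\phi)=z$ then forces $\phi=e+zv$.

Otherwise $m=d=2$ and $\be=2\al$. The quadratic form $F$ pairs opposite weights, so the equation gives $\phi=e+zf+zw(z)$ with $w\in V_\al(-1)$. Put
\[
\psi(u)=u^{-2}\lam(u)\phi(u^4)=y+uw(u^4)\in F^{-1}(1).
\]
Let $\fm^\perp$ be the orthogonal complement of $\fm$ in $\fk_\al$. The map $\xi\mapsto\exp(\xi)y$ from $\fm^\perp$ to $F^{-1}(1)$ is a local isomorphism at $0$. It intertwines $\lam(\zeta)$ with $\zeta^{-2}\lam(\zeta)$ for $\zeta\in\mu_4$. Hence $\psi=\exp(\xi(u))y$, where $\xi(0)=0$ and $\xi(\zeta u)=\lam(\zeta)\xi(u)$.

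The weight $i$ component of $\xi$ involves only powers $u^j$ with $j>0$ and $j\equiv i\pmod4$. Since $i\le2$, we have $j\ge i$. So $\eta=\lam(u)^{-1}\xi(u)$ is a holomorphic function of $z$, and \eqref{eqn: basic} gives $\phi=\exp(\eta)(e+zf)$.
\end{proof}

\subsection{Automorphisms}
Define
\begin{equation}\label{eqn: mj}
\fm^{(j)}=\fm\cap\bigoplus_{i\equiv j\ (2d)}\fg(i),\qquad \fm_j=\fm^{(j)}\cap\bigoplus_{i\le j}\fg(i).
\end{equation}
Let $\Pi_\tau$ be the group of germs $g(u)$ in $M$ with $g(\zeta u)=\lam(\zeta)g(u)\lam(\zeta)^{-1}$ for $\zeta\in\mu_{2d}$. Each of them has the form
\[
g=r\exp\Bigl(\sum_{j\ge1}u^j\xi_j\Bigr),\qquad r\in M^{\lam(\mu_{2d})},\quad\xi_j\in\fm^{(j)}.
\]
Let $\Gamma_\tau\subset\Pi_\tau$ be the subset on which $r\in R$ and $\xi_j\in\fm_j$ for all $j$.

\begin{Prop}\label{Prop: automorphisms}
The map $k(z)\mapsto\lam(u)k(u^{2d})\lam(u)^{-1}$ is a bijection from the group of germs in $K_\al$ fixing $e+zv$ onto $\Gamma_\tau$. In particular, $\Gamma_\tau$ is a subgroup of $\Pi_\tau$.
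\end{Prop}

\begin{proof}
Let $g\in\Gamma_\tau$. The element $r$ commutes with $\lam$, and $\lam(u)^{-1}\sum u^j\xi_j$ is holomorphic in $z$ by the definition of $\fm_j$. So $\lam(u)^{-1}g\lam(u)$ is holomorphic in $z$. It fixes $e+zv$ by \eqref{eqn: basic}.

For the converse, note first that the top weight component of an element of $\fm$ commutes with $e$, because the element commutes with $e+v$. That weight is therefore nonnegative. Consequently $\fm_j=0$ for $j<0$, and an element of $\fm_0$ is determined by its component of weight zero.

Let $k(z)$ fix $e+zv$. Then $k(0)\in R\ltimes U$, and after multiplying by an element of $R$ we may assume that $k(0)\in U$. The exponential map is a local isomorphism at nilpotent elements. So $k=\exp\eta$ with $\eta=\sum_n\eta_nz^n$ and $\eta_0\in\Lie U$. The operator $(\exp(\ad\eta)-1)/\ad\eta$ is invertible, and hence $[\eta,e+zv]=0$. By \eqref{eqn: basic}, $\lam(u)\eta$ takes values in $\fm$. Its coefficient of $u^j$ is
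\[
\xi_j=\sum_{n\ge0}\bigl(\text{weight }j-2dn\text{ component of }\eta_n\bigr)\in\fm_j.
\]
This vanishes for $j<0$. It also vanishes for $j=0$, since $\eta_0$ has no component of weight zero. Thus $\lam(u)k\lam(u)^{-1}=\exp(\sum_{j\geq1}u^j\xi_j)$ lies in $\Gamma_\tau$.
\end{proof}

We call $\tau$ \emph{parahoric} if $\fm\subset\bigoplus_{i<2d}\fg(i)$.

\begin{Cor}\label{Cor: first order}
If $\fm\subset\bigoplus_{i\le2d}\fg(i)$, then $\Gamma_\tau=\{g\in\Pi_\tau:g(0)\in R\}$. If $\tau$ is parahoric, then moreover $R$ has finite index in $M^{\lam(\mu_{2d})}$. When $m=2$, the first hypothesis always holds, and a type in $S_\be$ is parahoric if $2\be\notin\Sigma$.
\end{Cor}

\begin{proof}
Under the first hypothesis, $\fm_j=\fm^{(j)}$ for all $j\ge1$. Under the second, this also holds for $j=0$. The weight zero component of an element of $\fm_0$ commutes with $e$, so it lies in $\Lie R\subset\fm_0$. As it determines the element, we get $\fm_0=\Lie R$. For $m=2$, the weights of $h$ on $\fl_\al$ are at most $4$, and at most $2$ if $2\be\notin\Sigma$.
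\end{proof}

\section{Cameral data}\label{Sec: cameral}

\subsection{Cameral bundles}
A \emph{Higgs bundle} is a principal $K$-bundle $E$ on $C$ with a section $\phi$ of $E(V)\otimes\cL$. We write $\phi_q$ for the value of $\phi$ in a frame $q\in E$, so that $\phi_{qk}=k^{-1}\phi_q$. The invariants of $\phi$ form a section $b$ of
\[
(\fa\otimes\cL)/W\cong\bigoplus_i\cL^{d_i},
\]
where the $d_i$ are the degrees of $W$. We call $b$ \emph{transversal} if it meets the discriminant only in images of points lying on a single wall, and meets it transversally there. By Bertini's theorem, the generic $b$ is transversal if the $\cL^{d_i}$ are globally generated. This applies to the canonical bundle in genus at least two.

Fix a transversal $b$. The cameral curve $\wt C\subset\fa\otimes\cL$ is the preimage of $b$. Let $p\in D$, let $\fa_\al$ be the wall of $\wt p$, and fix a local type $\tau_p$ for it. After trivializing $\cL$ near $p$, the curve $\wt C$ is parametrized near $\wt p$ by
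\[
s\longmapsto a(z)+sy,\qquad a(z)\in\fa_\al,\quad z=s^d.
\]
By transversality, $z$ is a local coordinate on $C$. The orbicurve $\cC$ has at $p$ the chart with coordinate $u$, where $u^2=s$, and with group $\mu_{2d}$.

Let $Q$ be a cameral bundle. On the punctured chart, the map $u\mapsto s=u^2$ is a section of $Q/M$. It extends over $u=0$ and defines an $M$-subbundle of $Q$ on the chart. The fiber of this subbundle at $0$ is $Q_p$.

\begin{Def}
An \emph{adapted frame} at $p$ is a germ $q(u)$ of a section of this $M$-subbundle such that
\[
\zeta\cdot q(u)=q(\zeta u)\lam(\zeta)\qquad(\zeta\in\mu_{2d}).
\]
Any two adapted frames differ by an element of $\Pi_{\tau_p}$. A \emph{level structure} of type $\tau_p$ is a $\Gamma_{\tau_p}$-orbit of adapted frames. In a family, it is a $\Gamma_{\tau_p}$-torsor of such frames over the parameter space.
\end{Def}

By \eqref{eqn: Luna} and Lemma \ref{Lem: slices}, a Higgs bundle in $\cM_b$ has near $p$ a canonical reduction to $K_\al$, in which
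\[
\phi=a(z)+\phi'(z),\qquad \phi'\in V_\al,\quad F(\phi')=z.
\]
For $\tau=(\tau_p)_{p\in D}$, let $\cM_{b,\tau}$ be the locally closed substack on which $\phi'(0)$ lies in the orbit $\tau_p$ for every $p$.

\begin{Thm}\label{Thm: equivalence}
The stack $\cM_{b,\tau}$ is isomorphic to the stack of cameral bundles with a level structure of type $\tau_p$ at each $p\in D$.
\end{Thm}

\begin{proof}
All constructions below apply to families, locally on the parameter space.

Let $(E,\phi)\in\cM_{b,\tau}$. Over $C\setminus D$, set
\[
Q=\{q\in E:\phi_q\in\fa\otimes\cL\}.
\]
By Lemma \ref{Lem: slices} this is an $N$-bundle, and $q\mapsto\phi_q$ identifies $Q/M$ with $\wt C$. Over $C\setminus D$ this construction is an equivalence, with inverse $E=Q\times^NK$.

Near $p$, Proposition \ref{Prop: normal form} gives a frame $q_0(z)$ of the $K_\al$-reduction in which $\phi=a(z)+e+zv$. Put
\begin{equation}\label{eqn: frames}
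q(u)=q_0(u^{2d})\lam(u)^{-1}.
\end{equation}
By \eqref{eqn: basic}, $\phi_{q(u)}=a(z)+u^2y$. So $q(u)$ is a section of $Q$ on the punctured chart, lying over $s=u^2$, and it satisfies $\zeta\cdot q(u)=q(\zeta u)\lam(\zeta)$. We extend $Q$ to $\cC$ by declaring $q$ to be a section on the whole chart. By Proposition \ref{Prop: automorphisms}, the possible frames $q_0$ correspond exactly to the frames $qg$ with $g\in\Gamma_{\tau_p}$. So the extension is well defined and carries a level structure.

Conversely, let $Q$ be a cameral bundle with level structures. It defines $(E,\phi)$ over $C\setminus D$. If $q$ belongs to the level structure at $p$, then $q(u)\lam(u)$ is invariant under $\mu_{2d}$. It therefore descends to a frame $q_0$ of $E$ on the punctured disc, in which $\phi=a(z)+e+zv$. We extend $E$ across $p$ by means of $q_0$. Then $\phi$ extends as well. By Proposition \ref{Prop: automorphisms}, the result does not depend on the choice of $q$.

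The two constructions are functorial, and they are inverse to each other by \eqref{eqn: frames}.
\end{proof}

\subsection{Proofs of the theorems on Hitchin fibers}

\begin{proof}[Proof of Theorem \ref{Thm: vinberg}]
A Higgs field in $\cM_b$ is regular away from $D$, and it is regular at $p$ exactly when $\phi'(0)$ is. The regular nilpotent elements with $dF\neq0$ form an open subscheme of $F^{-1}(0)$. This subscheme is smooth, and it is a finite disjoint union of open orbits. So the regular part of $\cM_b$ is the disjoint union of the $\cM_{b,\tau}$ for which all $\tau_p$ are regular. Now apply Theorem \ref{Thm: equivalence}. The last assertion is Lemma \ref{Lem: types}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: real}]
By Lemma \ref{Lem: types}(2), the $\cM_{b,\tau}$ exhaust the points of $\cM_b$, and the types at $p$ are the $M$-orbits in $S_{\al_p}\sqcup S_{2\al_p}$. The same lemma gives the assertion on regularity.

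Let $X\in S_\be$ represent $\tau_p$. Its stabilizer in $M$ is $R$, and $\lam(\sqrt{-1})=n(X)$. A point $q\in Q_p$ is the value at $0$ of an adapted frame if and only if $\sqrt{-1}\cdot q=q\,n(X)$. Indeed, the rule $q'\mapsto(\zeta\cdot q')\lam(\zeta)^{-1}$ defines an action of $\mu_4$ on the $M$-subbundle, and an equivariant section through a fixed point is obtained by linearizing this action.

By Corollary \ref{Cor: first order}, a level structure is thus the same as an $R$-orbit of such points $q$. This in turn is the same as a point $X_p=[q,X]$ of $Q_p\times^M(MX)$ for which $\sqrt{-1}$ acts by $n(X_p)$. Theorem \ref{Thm: equivalence} completes the proof.
\end{proof}

\section{Semistability and examples}\label{Sec: stability}

For a cocharacter $\nu$ of $K$, let $P_\nu\subset K$ be the group of $k$ such that $\nu(t)k\nu(t)^{-1}$ has a limit as $t\to0$. A reduction of $E$ to $P_\nu$ filters $E(\fg)$ by the subbundles associated with $\fg^{\nu\ge i}$. Its \emph{weight} is $\sum_i i\deg\mathrm{gr}^i$. The reduction is \emph{compatible} with $\phi$ if $\phi$ takes values in $V^{\nu\ge0}$. As usual, $(E,\phi)$ is \emph{semistable} if all compatible reductions have weight at most $0$.

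Reductions of $Q$ and their weights are defined in the same way, using cocharacters of $N$ and orbifold degrees in $Q(\fg)$. We call $Q$ semistable if all its reductions have weight at most $0$.

\begin{Prop}\label{Prop: stability}
If every $\tau_p$ is parahoric, then a Higgs bundle in $\cM_{b,\tau}$ is semistable if and only if its cameral bundle is.
\end{Prop}

\begin{proof}
Reductions are determined by, and extend from, the generic point of the curve. A cocharacter of $N$ lands in $M$ and so fixes $\fa$. Hence a reduction of $Q$ induces a compatible reduction of $E$. We show that every compatible reduction arises in this way and that the weights agree.

Take a compatible reduction of $E$ and work over $\cc(C)$. Torsors under unipotent groups are trivial there, so the filtration is split by a cocharacter $\nu$ of the automorphism group of $E$. Write $\phi=\sum_{i\geq0}\phi_i$ according to the weights of $\nu$. The orbit of $\phi$ is closed, so $\phi_0$ is geometrically conjugate to $\phi$. By Lemma \ref{Lem: slices}, $\nu$ acts trivially on the centralizer of $\phi_0$ in $V$. Hence $\ad\phi_0$ maps $\fk^{\nu=i}$ onto $V^{\nu=i}$ for $i>0$. Successive conjugations by the unipotent radical now carry $\phi$ to $\phi_0$. We may therefore choose the splitting $\nu$ to fix $\phi$. It is then a cocharacter of $Q\times^NM$, and it defines the required reduction of $Q$.

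Now consider a reduction of $Q$ to the parabolic subgroup $P_\nu^N\subset N$. In a frame $q$ of the level structure at $p$, it is an equivariant map from the chart to $N/P_\nu^N$. After conjugating $\nu$, we may assume that this map sends $0$ to the base point. The finite group $\lam(\mu_{2d})$ then lies in $P_\nu^N$. Conjugating $\nu$ by the unipotent radical, we may assume that it centralizes this finite group. By Corollary \ref{Cor: first order}, $\nu$ takes values in $R$.

Near $u=0$ the reduction is $\exp(\xi(u))P_\nu^N$, where $\xi(u)\in\fm^{\nu<0}$ is equivariant and vanishes at $0$. By the same corollary, $\exp\xi\in\Gamma_{\tau_p}$. So we may change $q$ to make the reduction constant.

Since $\lam$ commutes with $\nu$, the frames $q$ and $q_0$ of \eqref{eqn: frames} both belong to the respective reductions. The $i$th graded pieces of $Q(\fg)$ and $E(\fg)$ thus differ at $p$ by the action of $\lam(u)$ on $\fg^{\nu=i}$. This action has determinant $1$, because $\nu$ centralizes the triple and so $\fg^{\nu=i}$ is an $\fsl_2$-module. The graded pieces therefore have equal degrees.
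\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: reduced}]
If $\Sigma$ is reduced, all types are regular by Lemma \ref{Lem: types} and parahoric by Corollary \ref{Cor: first order}. For given $Q$ there are finitely many types, and the level structures of each type form a set that is empty or in bijection with the finite set $M^{\lam(\mu_4)}/R$. The last claim is Proposition \ref{Prop: stability}.
\end{proof}

In the following examples $\cL$ is the canonical bundle of a curve of genus $g_C\geq2$.

\begin{Ex}
For $E_{6(-26)}$ we have $K=F_4$ and $M=\Spin_8$, and $W=S_3$ acts by triality. The quadric $S_\al$ is $\Spin_8/\Spin_7$. The centralizer of $n(X)$ in $M$ is connected, since $M$ is simply connected, so it equals $R=\Spin_7$. Thus $X_p$ is determined by the isotropy action. The whole fiber $\cM_b$ is the stack of cameral bundles whose isotropy at each $p$ is conjugate to $n(X)$. These are triality-twisted $\Spin_8$-bundles, and semistable Higgs bundles correspond to the semistable ones.
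\end{Ex}

\begin{Ex}
For $F_{4(-20)}$ we have $K=\Spin_9$, and $V$ is the spin representation. Here $M=\Spin_7$ and $N=M\times\{\pm1\}$. The quadric $S_\al=\Spin_7/G_2$ is the space of unit spinors. For $X\in S_\al$ the weights of $h$ on $V$ are $\pm2$, so $n(X)=-1$. A cameral bundle with this isotropy is simply a $\Spin_7$-bundle on $C$. The regular part of $\cM_b$ is therefore the stack of $\Spin_7$-bundles on $C$ with a unit spinor at each of the $4g_C-4$ zeros of the quadratic differential $b$. It has dimension
\[
21(g_C-1)+7(4g_C-4)=49(g_C-1).
\]
Adding the dimension $3(g_C-1)$ of the base gives $(g_C-1)\dim F_4$, as expected. The remaining strata of $\cM_b$ are those on which some $X_p$ lies in $S_{2\al}$.
\end{Ex}

\end{document}
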